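\documentclass[authoryear,10pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\begin{frontmatter}

\title{Maximum likelihood with Gaussian mixture errors is adaptive and never worse than least squares in seemingly unrelated regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seemingly unrelated linear regressions are fitted by maximum likelihood with a Gaussian mixture as a working model for errors whose true density is unknown. For every fixed number of components and every error density with finite variance and entropy, the standard errors given by the Hessian matrix are asymptotically correct, the likelihood ratio statistic is asymptotically chi-squared, and the estimator of the regression coefficients is at least as efficient as generalized least squares. When the number of components is chosen by BIC or AIC, or is left unrestricted, the estimator attains the information bound at every error density with finite variance and finite Fisher information. The component covariance matrices are kept above a vanishing lower bound, whose critical exponent is determined for the unrestricted estimator.
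\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}

A system of seemingly unrelated regressions \citep{zellner1962} consists of $D$ linear equations, each with its own regressors, whose error terms may be correlated. Zellner's feasible generalized least squares (GLS) estimator is efficient when the errors are Gaussian. It uses only their covariance matrix, so that in other cases an estimator which learns the shape of their distribution can do much better.

Finite Gaussian mixtures have been used to learn that shape by \citet{bartolucci2005} for one equation, by \citet{soffritti2011} for multivariate regression, and by \citet{galimberti2014} for seemingly unrelated regressions. In the last paper the regressors and the number of components are chosen by BIC, standard errors are obtained from the Hessian matrix, and their accuracy is checked by resampling from the fitted mixture. The purpose of the method is robustness, however, and real errors need not follow a finite mixture. Three questions then arise. Are the reported standard errors still right? Can the method be worse than GLS? Does it reach the precision available to someone who knows the error density?

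The general theory of misspecified likelihoods \citep{white1982} requires a unique and regular pseudo-true parameter. It leads to a sandwich covariance matrix and gives no guarantee relative to least squares. Slopes are known to remain consistent under misspecification \citep[see][]{newey1997}. For Gaussian mixtures, \citet{fiorentini2023} proved that means and variances are also consistently estimated, and \citet{amengual2023} related the asymptotic variance to the semiparametric bound. Without regressors, consistency for the best approximating mixtures is treated by \citet{coretto2025}. Estimators that adapt to an unknown error density go back to \citet{stein1956}, \citet{stone1975} and \citet{bickel1982}. They are usually built from a kernel estimate of the density or its score \citep[see also][]{yao2013}. Efficiency of exact maximum likelihood is known for particular, correctly specified semiparametric mixtures \citep{vaart1996}, and \citet{chae2019} give a Bayesian result for symmetric errors. Guarantees relative to least squares go back to \citet{chernoff1958}. Recent ones concern convex $M$-estimation in one equation \citep{feng2024} and multivariate ranks \citep{ding2026}. To the author's knowledge, none of these results answers the three questions for the mixture likelihood under a general error density.

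The aim of this paper is to answer all three. The standard errors are asymptotically right for any number of components. The estimator is asymptotically never worse than GLS, in any dimension. With the number of components chosen by BIC, it is fully efficient under finite variance and finite Fisher information. No symmetry, trimming or sample splitting is needed, and the best approximating mixture need not be unique or regular.

The paper is organized as follows. Section~\ref{sec:model} defines the estimator. Section~\ref{sec:identity} gives the identity on which the theory rests (Theorem~\ref{th:identity}). The three answers are in Sections~\ref{sec:valid} and~\ref{sec:eff} (Theorems~\ref{th:valid}--\ref{th:adapt}). Section~\ref{sec:tuning} deals with the selection of the regressors and with the lower bound on the covariance matrices. Section~\ref{sec:conclusion} discusses the limits of the results. The longer proofs are in the Appendix.

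\section{Seemingly unrelated regressions with a Gaussian mixture as a working model}\label{sec:methods}

\subsection{The model and the estimator}\label{sec:model}

Consider
\begin{equation}\label{eq:model}
Y_i=X_i'\beta+\epsilon_i,\qquad i=1,\ldots,n,
\end{equation}
where $Y_i\in\R^D$, $\beta\in\R^p$ and $X_i$ is a $p\times D$ matrix. In a seemingly unrelated regression $X_i$ is block diagonal, its $d$th block being the vector of regressors of the $d$th equation. The intercepts are absorbed into $\epsilon_i$, whose mean is free. Write $A\preceq B$ if $B-A$ is positive semidefinite, and for a $D\times D$ matrix $A$ let
\[
\br{A}=\E\{(X_1-\E X_1)A(X_1-\E X_1)'\}.
\]
The following conditions are used.
\begin{itemize}
\item[(A1)] The pairs $(X_i,\epsilon_i)$ are independent and identically distributed, $X_i$ is bounded and independent of $\epsilon_i$, and $\br{I}$ is nonsingular.
\item[(A2)] The errors have a finite covariance matrix $\Omega$ and a density $f_*$ with $\int f_*\log^+f_*<\infty$.
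\item[(A3)] The Fisher information is finite, that is, $\sqrt{f_*}$ has a square integrable weak gradient. In this case let $\psi_*=-\nabla f_*/f_*$ and $\FI=\E\{\psi_*(\epsilon_1)\psi_*(\epsilon_1)'\}$.
\end{itemize}
The entropy condition in (A2) holds for every bounded density. By the Sobolev embedding it also follows from (A3). The asymptotic covariance matrix of GLS is $\br{\Omega^{-1}}^{-1}$. Under (A3) the information bound for $\beta$ is $\br{\FI}^{-1}$, even if $f_*$ is known up to a translation \citep{bickel1982}.

Let $\phi(\cdot;\mu,\Sigma)$ be the Gaussian density and fix $\bar K\in\{1,2,\ldots,\infty\}$. The working model $\cF_n$ consists of the finite mixtures
\begin{equation}\label{eq:mix}
f=\sum_{k=1}^K\pi_k\,\phi(\cdot;\mu_k,\Sigma_k),\qquad K\le\bar K,\quad \Sigma_k\succeq\sigma_n^2I .
\end{equation}
The lower bound $\sigma_n^2I$, called the floor, keeps the likelihood bounded. With $K(f)$ the number of distinct components of $f$, define
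\[
\ell(b,f)=\sum_{i=1}^n\log f(Y_i-X_i'b)-\lambda_nK(f),\qquad L(b)=\max_{f\in\cF_n}\ell(b,f).
\]
The estimator $(\hat\beta,\hat f)$ is any maximiser of $\ell$ over $\R^p\times\cF_n$. The tuning constants satisfy
\begin{itemize}
\item[(A4)] $0\le\lambda_n=O(\log n)$ and $n^{-a}\le\sigma_n\to0$ for some $a<1/(2D+2)$.
\end{itemize}
The choice $\lambda_n=0$ gives maximum likelihood with $\bar K$ components, and for $\bar K=\infty$ the estimator of \citet{kiefer1956}. BIC corresponds to $\lambda_n=\frac14(D+1)(D+2)\log n$ and AIC to $\lambda_n=\frac12(D+1)(D+2)$. The \emph{standing assumptions} are (A1), (A2) and (A4), together with (A3) if $\bar K=\infty$.

For a mixture $f$ put $\psi_f=-\nabla\log f$ and $H_f=-\nabla^2\log f$. With residuals $e_i=Y_i-X_i'\hat\beta$, let
\begin{equation}\label{eq:matrices}
\begin{gathered}
\hat J=\frac1n\sum_{i=1}^n\psi_{\hat f}(e_i)\psi_{\hat f}(e_i)',\qquad
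\hat H=\frac1n\sum_{i=1}^nH_{\hat f}(e_i),\\
\hat M=\frac1n\sum_{i=1}^n(X_i-\bar X)H_{\hat f}(e_i)(X_i-\bar X)' .
\end{gathered}
\end{equation}
Thus $-n\hat M$ is the $\beta$ block of the Hessian matrix in Theorem~3 of \citet{galimberti2014}, computed with centred regressors.

\subsection{An identity between the score and the Hessian matrix}\label{sec:identity}

For a distribution $Q$, write $Qv=\int v\,dQ$. For a mixture (\ref{eq:mix}), let $\alpha_k=\pi_k\phi(\cdot;\mu_k,\Sigma_k)/f$ and $S_k=\pi_k^{-1}Q\{\alpha_k(z-\mu_k)(z-\mu_k)'\}$.

\begin{thm}\label{th:identity}
Let $Q$ be any distribution on $\R^D$ with mean $m$ and finite covariance matrix $S$. Let $f$, with $K$ components of positive weight, maximise $Q\log f$ among mixtures of at most $K$ components with floor $\sigma^2I\succ0$. Put $J=Q\psi_f\psi_f'$ and $H=QH_f$. Then $f$ has mean $m$ and covariance matrix $S+\sigma^4(H-J)$, and
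\begin{equation}\label{eq:identity}
0\preceq H-J=\sigma^{-4}\sum_k\pi_k(\Sigma_k-S_k)\preceq\sigma^{-2}I .
\end{equation}
If no $\Sigma_k$ has the eigenvalue $\sigma^2$, then
\[
H=J\succeq S^{-1},
\]
and $J=S^{-1}$ only if $\psi_f(z)=S^{-1}(z-m)$ for $Q$-almost all $z$.
\end{thm}

\begin{proof}
An EM step \citep{dempster1977}, with $Q$ in place of the sample, cannot increase $Q\log f$. The M step has a unique solution, so $f$ is a fixed point. Hence $\pi_k=Q\alpha_k$, $\pi_k\mu_k=Q(\alpha_kz)$, and $\Sigma_k$ is obtained from $S_k$ by raising to $\sigma^2$ the eigenvalues smaller than $\sigma^2$. The matrix $\Delta_k=\Sigma_k-S_k$ therefore satisfies $0\preceq\Delta_k\preceq\sigma^2I$ and $\Sigma_k^{-1}\Delta_k=\sigma^{-2}\Delta_k$. Moreover, $f$ has mean $m$ and covariance matrix $S+\sum_k\pi_k\Delta_k$.

With $b_k=\Sigma_k^{-1}(z-\mu_k)$, differentiation gives
\[
\psi_f=\sum_k\alpha_kb_k,\qquad H_f=\psi_f\psi_f'+\sum_k\alpha_k(\Sigma_k^{-1}-b_kb_k').
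\]
Integration with respect to $Q$ yields $H-J=\sum_k\pi_k\Sigma_k^{-1}\Delta_k\Sigma_k^{-1}$, which is (\ref{eq:identity}). If the floor is not reached, every $\Delta_k$ vanishes. Then $H=J$, $S$ is nonsingular, and $Q\{\psi_f(z-m)'\}=\sum_k\pi_k\Sigma_k^{-1}S_k=I$. Consequently $J-S^{-1}$ is the second moment matrix of $\psi_f-S^{-1}(z-m)$.
\end{proof}

\begin{rem}
That the fitted mixture reproduces the first two moments is classical \citep{behboodian1970}. The point here is that the Gaussian density solves the heat equation, so the likelihood equations for the $\Sigma_k$ force the information matrix equality for location, whatever $Q$ is.
\end{rem}

\subsection{Inference based on the Hessian matrix}\label{sec:valid}

\begin{thm}\label{th:valid}
Under the standing assumptions, a maximiser exists with probability tending to one. Moreover, $\hat H-\hat J\to0$ and $\hat M-\br{\hat H}\to0$ in probability, and for every $v\ne0$,
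\begin{gather*}
\sqrt n\,\hat M^{1/2}(\hat\beta-\beta)\rightsquigarrow N(0,I),\qquad
\frac{\sqrt n\,v'(\hat\beta-\beta)}{(v'\hat M^{-1}v)^{1/2}}\rightsquigarrow N(0,1),\\
2\{L(\hat\beta)-L(\beta)\}\rightsquigarrow\chi^2_p .
\end{gather*}
\end{thm}

No sandwich correction is needed, although the model is in general wrong. The theorem allows redundant components, which make the full information matrix singular. It also allows several best approximating mixtures, in which case $\hat M$ need not converge.

\subsection{Comparison with least squares and efficiency}\label{sec:eff}

\begin{thm}\label{th:dom}
Under the standing assumptions, $\hat H\succeq\Omega^{-1}-o_P(1)I$. For every closed convex set $A=-A$,
\[
\liminf_{n\to\infty}\Pr\{\sqrt n(\hat\beta-\beta)\in A\}\ \ge\ \Pr\{N(0,\br{\Omega^{-1}}^{-1})\in A\}.
\]
If $\bar K\ge2$ and $f_*$ is not Gaussian, there is $c>0$ such that $\tr(\hat H-\Omega^{-1})>c$ with probability tending to one.
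\end{thm}

If each equation has at least one regressor, $\br{B}\ne0$ for every nonzero $B\succeq0$. Two components are then enough to improve strictly on GLS, in some direction, at every non-Gaussian error density satisfying (A2).

\begin{thm}\label{th:adapt}
Under the standing assumptions, suppose that $\bar K=\infty$, or that $f_*$ is a mixture of at most $\bar K$ Gaussian densities. Then $\hat H\to\FI$ in probability and
\[
\sqrt n(\hat\beta-\beta)=\br{\FI}^{-1}\frac1{\sqrt n}\sum_{i=1}^n(X_i-\E X_1)\psi_*(\epsilon_i)+o_P(1).
\]
Thus $\hat\beta$ is asymptotically efficient.
\end{thm}

Proofs of Theorems~\ref{th:valid}--\ref{th:adapt} are given in \ref{app:main} to \ref{app:II}.

\begin{rem}
Under (A3) alone no rate of convergence is available for $\psi_{\hat f}$. The proof uses two devices instead. First, integration by parts turns $\tr\hat J\le\tr\hat H$ into $\|\psi_{\hat f}\|^2\le(\psi_{\hat f},\psi_*)+o_P(1)$ in $L^2(f_*)$. This is the inequality satisfied by a projection, as in score matching \citep{hyvarinen2005,feng2024}, and it turns weak into strong convergence. Second, the density fitted at a trial value $b$ is a function of the residuals at $b$, and given these residuals the regressors are independent. This controls the profile score even if the fitted density jumps as $b$ varies.
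\end{rem}

\section{Model selection and tuning}\label{sec:tuning}

\subsection{Selection of the regressors}

For $T\subset\{1,\ldots,p\}$, let
\[
B(T)=\sup\{L(b):b_j=0\text{ for }j\notin T\}-\tfrac12|T|\log n .
\]
With the BIC value of $\lambda_n$, maximising $B$ is the joint search over regressors and components used by \citet{galimberti2014}.

\begin{thm}\label{th:select}
Under the standing assumptions, with probability tending to one $B$ is maximised only at $T_*=\{j:\beta_j\ne0\}$. Hence Theorems~\ref{th:valid}--\ref{th:adapt} hold after selection, with the design restricted to $T_*$.
\end{thm}

\begin{proof}
If $T\supset T_*$, the supremum lies between $L(\beta)$ and $L(\hat\beta)=L(\beta)+O_P(1)$, so the penalty decides in favour of $T_*$. Otherwise all admissible $b$ are bounded away from $\beta$, and by Lemma~\ref{lem:cons} the supremum is at most $L(\beta)-cn$ with probability tending to one. The restricted design satisfies (A1).
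\end{proof}

\subsection{The lower bound on the covariance matrices}

The exponent in (A4) cannot be increased.

\begin{thm}\label{th:sharp}
Assume (A1), and let $\bar K=\infty$, $\lambda_n=0$ and $\sigma_n=n^{-a}$ with $1/(2D+2)<a<1/2$. There is a Student $t$ error density, satisfying (A2) and (A3), with the following property: if $\hat\beta-\beta=O_P(n^{-1/2})$, the smallest eigenvalue of $\hat H-\hat J$ tends to infinity in probability. In particular, the conclusions of Theorems~\ref{th:valid} and~\ref{th:adapt} fail.
\end{thm}

The proof is in \ref{app:sharp}.

\section{Concluding remarks}\label{sec:conclusion}

For inference on the regression coefficients, the components of a Gaussian mixture need not describe real subpopulations. Any fixed number of them gives valid inference and at least the precision of GLS, and BIC adds enough of them to reach the information bound.

The results are asymptotic, hold at each fixed error density, and concern the global maximiser, which the EM algorithm may miss. They require bounded regressors that are independent of the errors, and so do not cover conditional heteroscedasticity. Theorem~\ref{th:sharp} concerns the unpenalised estimator and the validity of its Hessian matrix. A smaller floor may be admissible with BIC or with a bounded number of components. The case of infinite Fisher information with $\bar K=\infty$ remains open.

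\appendix

\section{Proof of Theorems~\ref{th:valid}, \ref{th:dom} and \ref{th:adapt}}\label{app:main}

Translating the residuals and the mixture by the same vector changes neither $\ell$ nor the matrices (\ref{eq:matrices}). It may therefore be assumed that $\E X=0$ and $\beta=0$. The argument of $L$ is then written $\delta$, with residuals $Z_{i\delta}=\epsilon_i-X_i'\delta$ and generic residual $Z_\delta=\epsilon-X'\delta$. Let $P$ be the law of $\epsilon$, and let $\En$ be the sample average of a function of $(X,\epsilon)$. Fitted functions are held fixed under $\E$ and $P$. The letters $c,C$ denote positive constants not depending on $n$, $\sigma=\sigma_n$, and ``w.h.p.'' means with probability tending to one.

The maximum defining $L(\delta)$ is attained. Indeed, $n+1$ components suffice by Carath\'eodory's theorem, and a component whose mean or covariance matrix diverges vanishes at all residuals. The same compactness shows that $L$ is continuous. Let $\hat f_\delta$ be a maximiser, chosen as a measurable function of $(Z_{1\delta},\ldots,Z_{n\delta})$. The bounds on $\hat f_\delta$ below that are uniform in $\delta$ hold for every maximiser.

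Two cases are distinguished.
\begin{itemize}
\item[I.] $\bar K<\infty$, and $f_*$ is not a mixture of fewer than $\bar K$ Gaussian densities.
\item[II.] Either (a) $\bar K=\infty$, or (b) $f_*$ is a mixture of fewer than $\bar K<\infty$ Gaussian densities. In both situations (A3) holds.
\end{itemize}
Let $\cG$ be the class of finite mixtures with at most $\bar K$ components and no floor, and let $\Phi=\sup_{f\in\cG}P\log f$. By (A2) and Jensen's inequality, $-\infty<\Phi\le P\log f_*<\infty$. Let $\cM$ be the set of maximisers in $\cG$ in Case I, and $\cM=\{f_*\}$ in Case II. Put $\mathcal J=\{P\psi_f\psi_f':f\in\cM\}$.

\begin{prop}\label{prop:main}
Under the standing assumptions, there are random vectors $W_n$ and positive definite matrices $J_n$, the latter depending on the errors only, with the following properties.
\begin{itemize}
\item[(P1)] $\lim_{R\to\infty}\limsup_n\Pr\{\sup_{|\delta|\ge R/\sqrt n}L(\delta)\ge L(0)\}=0$.
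\item[(P2)] $L(h/\sqrt n)-L(0)=h'W_n-\frac12h'\br{J_n}h+o_P(1)$, uniformly on bounded sets of $h$.
\item[(P3)] Computed at $\delta=h/\sqrt n$, both $\hat H$ and $\hat J$ equal $J_n+o_P(1)$, and $\hat M=\br{J_n}+o_P(1)$, uniformly on bounded sets of $h$.
\item[(P4)] Given the errors, $\br{J_n}^{-1/2}W_n\rightsquigarrow N(0,I)$ in probability.
\item[(P5)] The set $\mathcal J$ is compact and the distance of $J_n$ from it is $o_P(1)$. If $\cM=\{f_*\}$, then $W_n=n^{-1/2}\sum_iX_i\psi_*(\epsilon_i)+o_P(1)$.
\end{itemize}
\end{prop}

The theorems are deduced first. Every $J\in\mathcal J$ satisfies $J\succeq\Omega^{-1}$. In Case I this is Theorem~\ref{th:identity}, applied to $P$ with a small floor. In Case II it follows in the same way from $P\{\psi_*(z-\E\epsilon)'\}=I$. Equality requires $\psi_f(z)=\Omega^{-1}(z-\E\epsilon)$ $P$-almost surely, and this makes $f$ Gaussian: by analyticity in Case I, and by solving the differential equation for $f_*$ in Case II. In Case I all members of $\cM$ have $\bar K$ distinct components (Lemma~\ref{lem:pop}). So equality is impossible if $\bar K\ge2$ and $f_*$ is not Gaussian. With (P3) and (P5), this gives the claims about $\hat H$ in Theorem~\ref{th:dom}, once it is known that $\hat\beta=O_P(n^{-1/2})$.

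By (P1), (P2) and continuity of $L$, a maximiser exists w.h.p., and
\[
\sqrt n\,\hat\beta=\br{J_n}^{-1}W_n+o_P(1),\qquad 2\{L(\hat\beta)-L(0)\}=W_n'\br{J_n}^{-1}W_n+o_P(1).
\]
By (P4) and (P5), every subsequence has a further one along which the pair $(J_n,\br{J_n}^{-1/2}W_n)$ converges in law to $(J,N)$, with $J\in\mathcal J$ and $N$ standard normal and independent of $J$. Together with (P3) this proves Theorem~\ref{th:valid}. Given $J$, the limit of $\sqrt n\hat\beta$ is centred Gaussian with covariance matrix $\br{J}^{-1}\preceq\br{\Omega^{-1}}^{-1}$. Convex sets have null boundaries, so the inequality of \citet{anderson1955} completes the proof of Theorem~\ref{th:dom}. Under the conditions of Theorem~\ref{th:adapt}, $\cM=\{f_*\}$, and that theorem follows from (P5).

\section{Auxiliary results}\label{app:aux}

\begin{lem}\label{lem:em}
Let $Q$ have finite second moments and let $f$ be a finite Gaussian mixture, with means $m_Q$ and $m_f$. There is a mixture $f^+$, obtained by changing only the weights and means of $f$, such that
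\[
Q\log f^+-Q\log f\ge\frac{|m_Q-m_f|^2}{2\left(Q|z|^2+\int|z|^2f\right)}.
\]
\end{lem}

\begin{proof}
Use the weights $w_k=Q\alpha_k$ and the means $\nu_k=Q(\alpha_kz)/w_k$. By the EM inequality the gain is at least
\[
\sum_kw_k\log\frac{w_k}{\pi_k}+\frac12\sum_kw_k|\Sigma_k^{-1/2}(\nu_k-\mu_k)|^2 ,
\]
and the first sum is at least $\sum_k(\sqrt{w_k}-\sqrt{\pi_k})^2$. Also
\[
m_Q-m_f=\sum_k(\sqrt{w_k}-\sqrt{\pi_k})(\sqrt{w_k}\,\nu_k+\sqrt{\pi_k}\,\mu_k)+\sum_k\sqrt{w_k\pi_k}\,(\nu_k-\mu_k).
\]
By the Cauchy--Schwarz inequality, $|m_Q-m_f|^2$ is at most the gain multiplied by $2\sum_k(w_k|\nu_k|^2+\pi_k|\mu_k|^2+\pi_k\tr\Sigma_k)$. Finally, $\sum_kw_k|\nu_k|^2\le Q|z|^2$.
\end{proof}

The next bounds are of the type given by \citet{jiang2009} and \citet{saha2020}. Put $c_\sigma=(2\pi\sigma^2)^{-D/2}$ and $\phi_\sigma=\phi(\cdot;0,\sigma^2I)$.

\begin{lem}\label{lem:deriv}
Let $f\in\cF_n$, $0<\rho\le c_\sigma$, $g=\log(f+\rho)$ and $t=\sigma^{-1}\{1+\log(c_\sigma/\rho)\}^{1/2}$. For $j\ge1$, $|\nabla^jg|\le C_jt^j$ everywhere, and $|\nabla^j\log f|\le C_jt^j$ where $f\ge\rho$. Moreover, $\int|\nabla^Dg|\le Ct^D/\rho$.
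\end{lem}

\begin{proof}
Write $f=G*\phi_\sigma$ for a probability measure $G$. Given $z$, let $V$ have law $\phi_\sigma(z-v)G(dv)/f(z)$ and put $T=|z-V|^2/(2\sigma^2)$. Then $\E e^T=c_\sigma/f(z)$, so
\[
|\nabla^jf|/f\le C_j\sigma^{-j}\E(1+T)^{j/2}\le C_j\sigma^{-j}\{1+\log(c_\sigma/f)\}^{j/2}.
\]
Hence $|\nabla^jf|/(f+\rho)\le C_jt^j$. Each derivative of $g$ of order $j$ is a linear combination of products of such ratios with total order $j$, and likewise for $\log f$. For the integral, bound one factor of each product by $|\nabla^if|/\rho$ and use $\int|\nabla^if|\le C\sigma^{-i}$.
\end{proof}

Call $w(X)$ a monomial if it is $1$, an entry of $X$, or a product of two entries. The sets $A=\{w(X)>t,\ Z_\delta\in B\}$, with $t\in\R$, $\delta\in\R^p$ and $B$ a product of intervals, form a Vapnik--Chervonenkis class. Therefore $\sup_A|(\En-\E)1_A|=O_P(n^{-1/2})$. By the relative deviation inequality \citep[Theorem~5.1]{boucheron2005}, w.h.p.\ all these sets satisfy
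\begin{equation}\label{eq:vc}
|(\En-\E)1_A|\le C\left\{\left(\frac{\log n}{n}\,\E1_A\right)^{1/2}+\frac{\log n}n\right\}.
\end{equation}

\section{Consistency}\label{app:cons}

Let $d(f)$ be the $L^1$ distance from $f$ to $\cM$.

\begin{lem}\label{lem:pop}
(i) If $f_j\in\cG$, $\rho_j\downarrow0$ and $\liminf P\log(f_j+\rho_j)\ge\Phi$, then $P\log(f_j+\rho_j)\to\Phi$ and $d(f_j)\to0$.

(ii) In Case I, every member of $\cM$ has $\bar K$ distinct components. Their parameter vectors form a nonempty compact subset $\Theta_0$ of the space of positive weights, means and positive definite matrices. If $f_j\in\cG$ and $d(f_j)\to0$, then eventually $K(f_j)=\bar K$, and the parameters of $f_j$ approach $\Theta_0$.

(iii) In Case II(b), there are $\tau,C>0$ such that $f\in\cG$ and $d(f)\le\tau$ imply $f(z)\ge C^{-1}e^{-C|z|^2}$ for all $z$.
\end{lem}

\begin{proof}
Suppose $\bar K<\infty$. Along a subsequence, the weights of $f_j$ converge and each pair $(\mu_k,\Sigma_k)$ either converges, with a positive definite limit matrix, or leaves every compact set. Say that a component survives if its pair converges and its limit weight is positive. The other components tend to zero in Lebesgue measure on bounded sets: either they do so pointwise, or they concentrate in slabs of vanishing width. So $f_j$ converges locally in measure, and in $P$-probability, to the sum $f$ of the limits of the surviving components. If $d(f_j)\to0$ in Case II(b), some component survives, which proves (iii).

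In Case I, the positive parts of $\log(f_j+\rho_j)$ are uniformly integrable. Indeed, for $\rho_j\le1$ they are bounded by $\log2+\log^+f_*+\log^+(f_j/f_*)$, and $P(f_j/f_*)\le1$. Thus $\limsup P\log(f_j+\rho_j)\le P\log f$. Under the hypothesis of (i), $f$ must have mass one, since otherwise normalising it would give a value above $\Phi$. So $f\in\cM$, and $f_j\to f$ in $L^1$ by Scheff\'e's lemma. This proves (i), and shows that $\cM$ is nonempty and compact in $L^1$.

If $f\in\cM$ had fewer than $\bar K$ components, differentiating $P\log\{(1-t)f+t\phi_s(\cdot-\mu)\}$ at $t=0$ would give $\int\phi_s(z-\mu)f_*(z)/f(z)\,dz\le1$ for all $\mu$ and $s$. Letting $s\to0$ gives $f_*\le f$ almost everywhere, so $f_*=f$, which is excluded. Hence all $\bar K$ components survive whenever $d(f_j)\to0$, and (ii) follows.

In Case II, $\Phi=P\log f_*$. This is clear in II(b). In II(a), take finite mixtures $f_j\to f_*$ in $L^1$, apply Fatou's lemma to $\log\{(1-t)f_j+t\phi_1\}$, and let $t\to0$. Next, $f+\rho\le(f+\sqrt\rho\,\phi_1)\max(1,\sqrt\rho/\phi_1)$ and $\log x\le2(\sqrt x-1)$. Thus, for every density $f$,
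\[
P\log(f+\rho)\le P\log f_*-\int(\sqrt f-\sqrt{f_*})^2+2\rho^{1/4}+P\log^+(\sqrt\rho/\phi_1).
\]
The last term tends to zero with $\rho$ because the variance is finite. This proves (i).
\end{proof}

The slopes are identified by the preservation of the mean, as in the log-concave setting of \citet{dumbgen2011}.

\begin{lem}\label{lem:cons}
For every $\eta>0$ there is $c>0$ such that $\sup_{|\delta|\ge\eta}L(\delta)\le L(0)-cn$ w.h.p. For every $\tau>0$ there is $\eta>0$ such that $\sup_{|\delta|\le\eta}d(\hat f_\delta)\le\tau$ w.h.p.
\end{lem}

\begin{proof}
Fix $\rho>0$. For $f\in\cF_n$ and $g=\log(f+\rho)$,
\[
g(z)=\log\rho+\int1\{y\le z\}\,\partial_1\cdots\partial_Dg(y)\,dy,
\]
the inequality being coordinatewise. By Lemma~\ref{lem:deriv} and the Vapnik--Chervonenkis bound,
\[
\sup_{f\in\cF_n,\ \delta\in\R^p}|(\En-\E)g(Z_\delta)|=O_P\{(n^a\sqrt{\log n})^Dn^{-1/2}\}=o_P(1).
\]
By Lemma~\ref{lem:pop}(i), for each $\tau>0$ there is $c_\tau>0$ such that, for any $\zeta>0$ and all small $\rho$, $P\log(f+\rho)\le\Phi+\zeta-c_\tau1\{d(f)>\tau\}$ on $\cG$. Apply this to translates of $\hat f_\delta$. With $U$ distributed as $X'\delta$ and independent of the data, uniformly in $\delta$,
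\begin{equation}\label{eq:upper}
L(\delta)/n\le\Phi+\zeta-c_\tau\Pr\nolimits_U\{d(\hat f_\delta(\cdot-U))>\tau\}+o_P(1).
\end{equation}
On the other hand, a fixed $f\in\cG$ belongs to $\cF_n$ for large $n$, and $|\nabla\log f|\le C(1+|z|)$. So, uniformly in $|\delta|\le\eta\le1$,
\begin{equation}\label{eq:lower}
L(\delta)/n\ge P\log f-C_f\eta-o_P(1).
\end{equation}

Translation is uniformly continuous on the compact set $\cM$. Hence, for small $\eta$, $|\delta|\le\eta$ and $d(\hat f_\delta)>2\tau$ make the probability in (\ref{eq:upper}) equal to one. This contradicts (\ref{eq:lower}) if $P\log f$ is close to $\Phi$ and $\zeta,\eta$ are small, and the second claim follows.

Now let $|\delta|\ge\eta$. By (A1) and the Paley--Zygmund inequality, two independent copies of $U$ satisfy $\Pr(|U_1-U_2|\ge c_0\eta)\ge c_0$ for some $c_0>0$. All members of $\cM$ have mean $\E\epsilon$, by Theorem~\ref{th:identity}. By compactness there is $\tau>0$ such that $\|f_1(\cdot-v)-f_2\|_1>2\tau$ whenever $f_1,f_2\in\cM$ and $|v|\ge c_0\eta$. So any two points $u$ with $d(\hat f_\delta(\cdot-u))\le\tau$ are less than $c_0\eta$ apart, and the probability in (\ref{eq:upper}) is at least $c_0/2$. Comparison with (\ref{eq:lower}) at $\delta=0$ proves the first claim.
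\end{proof}

\section{Proof of Proposition~\ref{prop:main} in Case I}\label{app:I}

Let $\Theta$ be a small compact neighbourhood of $\Theta_0$, and index mixtures and their derivatives by $\theta\in\Theta$. For large $n$ all $f_\theta$ belong to $\cF_n$ and carry the same penalty. On $\Theta$,
\[
|\log f_\theta(z)|+|\psi_\theta(z)|^2+|H_\theta(z)|\le C(1+|z|^2).
\]
The matrices $J(\theta)=P\psi_\theta\psi_\theta'$ and $H(\theta)=PH_\theta$ are continuous, and $H(\theta)=J(\theta)\succeq\Omega^{-1}$ on $\Theta_0$ by Theorem~\ref{th:identity}. Shrink $\Theta$ so that both exceed $\Omega^{-1}/2$ on it. By Lemmas~\ref{lem:pop} and~\ref{lem:cons} there is $\eta_n\downarrow0$, with $\sqrt n\eta_n\to\infty$, such that $\sup_{|\delta|\ge\eta_n}L(\delta)<L(0)$ w.h.p., and the parameters $\hat\theta_\delta$ of $\hat f_\delta$ approach $\Theta_0$ in probability, uniformly in $|\delta|\le\eta_n$.

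Put $G_n(\theta)=n^{-1/2}\sum_iX_i\psi_\theta(\epsilon_i)$. The entries of $x\psi_\theta(z)$ are built from $(\theta,x,z)$ by algebraic operations and exponentials. They are thus definable in an o-minimal structure \citep{wilkie1996}, and form VC-subgraph classes \citep{laskowski1992}. Having a square integrable envelope, these classes are Donsker \citep[Theorems~2.5.2 and~2.6.7]{vaartwellner1996}. Since $\E X=0$, $G_n$ is bounded in probability and asymptotically equicontinuous for the $L^2(P)$ distance between the $\psi_\theta$. By compactness, that distance is small whenever $\|f_{\theta_1}-f_{\theta_2}\|_1$ is small.

The uniform law of large numbers for continuous, dominated families indexed by a compact set applies to $w(X)H_\theta(Z_\delta)$ and $\psi_\theta\psi_\theta'(Z_\delta)$. Taylor's formula gives, uniformly in $\theta\in\Theta$ and $|\delta|\le\eta_n$,
\begin{equation}\label{eq:expI}
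\ell(\delta,f_\theta)-\ell(0,f_\theta)=\sqrt n\,\delta'G_n(\theta)-\frac n2\delta'\{\br{H(\theta)}+o_P(1)\}\delta .
\end{equation}
Furthermore,
\begin{equation}\label{eq:sandwich}
\ell(\delta,\hat f_0)-\ell(0,\hat f_0)\le L(\delta)-L(0)\le\ell(\delta,\hat f_\delta)-\ell(0,\hat f_\delta).
\end{equation}
These relations prove (P1). They also show that $\ell(0,\hat f_\delta)\ge L(0)-O_P(1)$ uniformly in $|\delta|\le R/\sqrt n$. It remains to show that such near maximisers are close to one another.

\begin{lem}\label{lem:ties}
For all $\tau,M>0$, w.h.p.\ any $\theta_1,\theta_2\in\Theta$ with $\ell(0,f_{\theta_j})\ge L(0)-M$, $j=1,2$, satisfy $\|f_{\theta_1}-f_{\theta_2}\|_1<\tau$.
\end{lem}

\begin{proof}
If $f_{\theta_1}\ne f_{\theta_2}$, the analytic function $\log(f_{\theta_1}/f_{\theta_2})$ is not constant on any set of positive Lebesgue measure. So there is a function $t$ with $|t|\le1$, $Pt=0$ and $P\{t\log(f_{\theta_1}/f_{\theta_2})\}>0$. By continuity this expectation is at least some $c>0$ on a product $A_1\times A_2$ of compact neighbourhoods in $\Theta$. Finitely many such products cover the pairs at distance at least $\tau$. It thus suffices to prove $\Pr(|\Delta_n|\le M)\to0$, where
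\[
\Delta_n=\max_{\theta\in A_1}\sum_i\log f_\theta(\epsilon_i)-\max_{\theta\in A_2}\sum_i\log f_\theta(\epsilon_i).
\]
Take independent variables $V_i$, uniform on $[0,1]$, and $\epsilon_i^+$, with law $(1+t)P$. For $0\le s\le1$, let $\Delta_n(s)$ be computed after replacing $\epsilon_i$ by $\epsilon_i^+$ whenever $V_i\le s/\sqrt n$. The new sample has law $\{(1+st/\sqrt n)P\}^{\otimes n}$. Its chi-squared divergence from $P^{\otimes n}$ is at most $e^{s^2}-1$, so the total variation distance is at most $s$.

Between $s_1$ and $s_2>s_1$, $(s_2-s_1)\sqrt n\{1+o_P(1)\}$ observations are replaced. The uniform law of large numbers for these observations gives
\[
\Delta_n(s_2)-\Delta_n(s_1)\ge(s_2-s_1)\sqrt n\{c-o_P(1)\}.
\]
For fixed $s$ and $m$, the events $\{|\Delta_n(js/m)|\le M\}$, $j=1,\ldots,m$, are therefore asymptotically disjoint. Each has probability at least $\Pr(|\Delta_n|\le M)-s$. Hence $\limsup\Pr(|\Delta_n|\le M)\le s+1/m$, with $s$ and $m$ arbitrary.
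\end{proof}

It follows that $\|\hat f_\delta-\hat f_0\|_1\to0$ in probability, uniformly in $|\delta|\le R/\sqrt n$. Set $W_n=G_n(\hat\theta_0)$ and $J_n=J(\hat\theta_0)$, with $\hat\theta_0$ replaced by a fixed point of $\Theta$ when it falls outside. Equicontinuity, (\ref{eq:expI}), (\ref{eq:sandwich}) and the uniform law of large numbers give (P2), (P3) and (P5). Given the errors, $W_n$ is a sum of independent centred terms. These are uniformly $o_P(1)$, because $\max_i|\epsilon_i|=o_P(\sqrt n)$, and the conditional covariance matrix is $\br{J_n}+o_P(1)$. Lindeberg's theorem gives (P4).

\section{Proof of Proposition~\ref{prop:main} in Case II}\label{app:II}

Here $J_n=\FI$ and $W_n=n^{-1/2}\sum_iX_i\psi_*(\epsilon_i)$. Then (P5) is trivial and (P4) follows from Lindeberg's theorem. Choose $a_1>a$ and $\gamma>0$ with $(2D+2)a_1+(D+2)\gamma<1$, and put
\[
\kappa=n^{a_1},\qquad \nu=n^{-\gamma}/\kappa .
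\]
For large $n$,
\begin{equation}\label{eq:nu}
(\kappa/\nu)^D\,\frac{\log n}n\le\nu^2,\qquad \kappa\nu=n^{-\gamma}.
\end{equation}
Let $q_\delta(z)=\E f_*(z+X'\delta)$ be the density of $Z_\delta$, and let $\|\cdot\|_\delta$ be the norm of $L^2(q_\delta)$. By (A3), $\|\sqrt{f_*(\cdot+u)}-\sqrt{f_*}\|_{L^2}\le C|u|$. Fisher information and squared Hellinger distance are convex, so
\[
\int|\nabla\sqrt{q_\delta}|^2\le C,\qquad\|\sqrt{q_{\delta_1}}-\sqrt{q_{\delta_2}}\|_{L^2}\le C|\delta_1-\delta_2| .
\]
Consequently, for any function $v$ with $|v|\le\kappa$,
\begin{equation}\label{eq:norms}
\big|\|v\|_{\delta_1}-\|v\|_{\delta_2}\big|\le C\kappa|\delta_1-\delta_2|,\qquad
\big|\|v(\cdot-u)\|_0-\|v\|_0\big|\le C\kappa|u| .
\end{equation}

\medskip\noindent\emph{Step 1: regularisation.}
There are $\eta\in(0,1]$ and $C_0\ge D$ such that w.h.p.\ $\hat f_\delta(Z_{i\delta})\ge n^{-C_0}$ for all $i$ and $|\delta|\le\eta$. In II(a), comparison of $\hat f_\delta$ with $(1-1/n)\hat f_\delta+\phi_\sigma(\cdot-Z_{i\delta})/n$ gives $\hat f_\delta(Z_{i\delta})\ge c_\sigma e^{-1-\lambda_n}/n$. In II(b), $\max_i|\epsilon_i|^2\le C\log n$ w.h.p. Lemmas~\ref{lem:pop}(iii) and~\ref{lem:cons} then give the stronger bound $\hat f_\delta(\epsilon_i-u)\ge n^{-C_0}$ for all $|u|\le\sup|X|$.

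Put $\rho=n^{-C_0-3}$, $\mathcal L=\{\log(f+\rho):f\in\cF_n\}$ and $\hat g_\delta=\log(\hat f_\delta+\rho)$. By Lemma~\ref{lem:deriv}, $|\nabla^jg|\le C_j(n^a\sqrt{\log n})^j$ on $\mathcal L$. Thus there is a fixed $m\ge D+2$ such that, for large $n$,
\begin{equation}\label{eq:smooth}
|\nabla^jg|\le\kappa^j\quad(1\le j\le D+2),\qquad|\nabla^{m+1}g|\le\kappa^m .
\end{equation}
Within distance $1/\kappa$ of a residual $Z_{i\delta}$, it follows that $\rho/\hat f_\delta=O(n^{-3})$. There $\hat g_\delta$ and $\log\hat f_\delta$ differ by $O(n^{-2})$, together with their first two derivatives.

\medskip\noindent\emph{Step 2: a uniform bound.}

\begin{lem}\label{lem:dev}
Fix a smooth vector field $s$ with compact support. W.h.p., for all $g\in\mathcal L$, $|\delta|\le1$ and monomials $w$,
\begin{align}
|(\En-\E)\,w(X)\nabla g(Z_\delta)|&\le C\nu(1+\|\nabla g\|_\delta),\label{eq:dev1}\\
|(\En-\E)\,w(X)v(Z_\delta)|&\le Cn^{-\gamma}(1+\|\nabla g\|_\delta),\label{eq:dev2}
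\end{align}
where $v$ is any entry of $\nabla^2g$, $\nabla g\nabla g'$ or $s\nabla g'$.
\end{lem}

\begin{proof}
Partition $\R^D$ into cubes $\Gamma$ of side $1/\kappa$, and let $q_\delta(\Gamma)=\int_\Gamma q_\delta$. For a smooth $v$, put $[v]_\Gamma=\max_{0\le j\le D}\kappa^{-j}\sup_\Gamma|\nabla^jv|$. By the fundamental theorem of calculus in each coordinate, $v1_\Gamma$ is a signed mixture of indicators of boxes contained in $\Gamma$, of total mass at most $C[v]_\Gamma$. Likewise, $w$ is a signed mixture of bounded mass of the indicators $1\{w>t\}$.

Apply (\ref{eq:vc}) on the $O\{(\kappa/\nu)^D\}$ cubes that meet the ball of radius $1/\nu$. By Markov's inequality the remaining cubes have total probability at most $C\nu^2$, under $\E$ and, w.h.p., under $\En$. The Cauchy--Schwarz inequality and (\ref{eq:nu}) give
\begin{equation}\label{eq:devgen}
|(\En-\E)\,w(X)v(Z_\delta)|\le C\nu\Big(\sum_\Gamma q_\delta(\Gamma)[v]_\Gamma^2\Big)^{1/2}+C\nu^2\sup_\Gamma[v]_\Gamma .
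\end{equation}
Let $a_\Gamma=\max_{1\le j\le D+2}\kappa^{1-j}\sup_\Gamma|\nabla^jg|$, so that $a_\Gamma\le\kappa$. Entries of $\nabla g$ have $[v]_\Gamma\le a_\Gamma$, and the functions in (\ref{eq:dev2}) have $[v]_\Gamma\le C\kappa a_\Gamma$. It therefore suffices to show
\begin{equation}\label{eq:inverse}
\sum_\Gamma q_\delta(\Gamma)a_\Gamma^2\le C(1+\|\nabla g\|_\delta^2).
\end{equation}
After $\Gamma$ is rescaled to the unit cube, the $m$th derivatives of $\nabla g$ are bounded by one, by (\ref{eq:smooth}). Taylor's formula and the equivalence of norms on polynomials of degree below $m$ give $a_\Gamma^2\le C(1+A_\Gamma)$, where $A_\Gamma\le\kappa^2$ is the Lebesgue average of $|\nabla g|^2$ over $\Gamma$.

Let $r=\sqrt{q_\delta}$, let $\bar r$ be its average over $\Gamma$, and put $E_\Gamma=\int_\Gamma|\nabla r|^2$. Poincar\'e's inequality gives $\int_\Gamma(r-\bar r)^2\le\kappa^{-2}E_\Gamma$. Hence
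\[
q_\delta(\Gamma)A_\Gamma\le\bar r^2\int_\Gamma|\nabla g|^2+E_\Gamma\le2\int_\Gamma|\nabla g|^2r^2+3E_\Gamma .
\]
Summation over $\Gamma$ proves (\ref{eq:inverse}).
\end{proof}

\medskip\noindent\emph{Step 3: the fitted score is bounded.}
Theorem~\ref{th:identity}, applied to the empirical law of the residuals, and Step~1 give
\[
\En|\nabla\hat g_\delta(Z_\delta)|^2\le-\En\tr\nabla^2\hat g_\delta(Z_\delta)+O(1/n).
\]
By (\ref{eq:dev2}) and integration by parts, w.h.p.\ for all $|\delta|\le\eta$,
\begin{equation}\label{eq:stein}
\|\nabla\hat g_\delta\|_\delta^2\le\int\nabla\hat g_\delta'\,\nabla q_\delta+Cn^{-\gamma}(1+\|\nabla\hat g_\delta\|_\delta).
\end{equation}
The integral is at most $C\|\nabla\hat g_\delta\|_\delta$, because $q_\delta$ has bounded Fisher information. Hence $\|\nabla\hat g_\delta\|_\delta\le C$.

\medskip\noindent\emph{Step 4: a preliminary rate.}
Let $|\delta|\le\eta$, $g=\hat g_\delta$, $|u|\le|\delta|\sup|X|$ and $0\le t\le1$. By (\ref{eq:norms}), both $\|\nabla g\|_{t\delta}$ and $\|\nabla g(\cdot-tu)\|_0$ are at most $C(1+\kappa|\delta|)$. The class $\mathcal L$ is translation invariant. Integrating (\ref{eq:dev1}) over $t$ therefore bounds both
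\[
|(\En-\E)\{g(Z_\delta)-g(\epsilon)\}|\quad\text{and}\quad|(\En-\E)\{g(\epsilon-u)-g(\epsilon)\}|
\]
by $C\nu|\delta|(1+\kappa|\delta|)$. Average the second bound over $u=U$, distributed as $X'\delta$ and independent of the data. The population terms cancel, and
\begin{equation}\label{eq:decouple}
\En g(Z_\delta)\le\E_U\En g(\epsilon-U)+C\nu|\delta|(1+\kappa|\delta|).
\end{equation}
Define $f_u=(1-1/n)\hat f_\delta(\cdot-u)+\phi(\cdot;0,nI)/n$ in II(a), and $f_u=\hat f_\delta(\cdot-u)$ in II(b). Then $f_u\in\cF_n$ and $K(f_u)\le K(\hat f_\delta)+1$. Also $\log f_u(\epsilon_i)\ge g(\epsilon_i-u)-2/n$ for all $i$, w.h.p. This follows from $\max_i|\epsilon_i|\le\sqrt n$ in II(a), and from Step~1 in II(b).

By Theorem~\ref{th:identity}, $f_u$ has a bounded second moment, and its mean is $c_n(\En Z_\delta+u)$ with $c_n\in\{1-1/n,1\}$. The squared distance of this mean from $\En\epsilon$, averaged over $U$, is at least $c_n^2\E|U|^2\ge c|\delta|^2$. Apply Lemma~\ref{lem:em} to $f_u$ and the empirical law of the errors, and use $L(0)\ge\ell(0,f_u^+)$. Averaging over $U$ and using (\ref{eq:decouple}) gives
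\[
L(\delta)-L(0)\le-cn|\delta|^2+Cn\nu|\delta|(1+\kappa|\delta|)+C\log n .
\]
By (\ref{eq:nu}), $\kappa\nu\to0$ and $\log n=o(n\nu^2)$. Together with Lemma~\ref{lem:cons}, this shows that for some $C_1$, w.h.p.,
\begin{equation}\label{eq:prelim}
\sup_{|\delta|\ge C_1\nu}L(\delta)<L(0).
\end{equation}
From now on all values of $\delta$ lie in the ball of radius $r_n=3C_1\nu$. Note that $\kappa r_n\to0$.

\medskip\noindent\emph{Step 5: the fitted score converges.}
Put $\hat\psi_\delta=-\nabla\hat g_\delta$. By Step~3 and (\ref{eq:norms}), $\|\hat\psi_\delta\|_0\le C$ w.h.p. With $r=\sqrt{f_*}$ and $r_u=r(\cdot+u)$,
\[
\nabla f_*(\cdot+u)-\nabla f_*=2r(\nabla r_u-\nabla r)+2(r_u-r)\nabla r_u .
\]
Its integral against $\hat\psi_\delta$ is at most $C\|\nabla r_u-\nabla r\|_{L^2}+C\kappa|u|$ in norm, which is $o(1)$ for $|u|\le Cr_n$. Integration by parts gives, uniformly in such $u$ and in $\delta$,
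\begin{equation}\label{eq:shift}
-P\nabla^2\hat g_\delta(\cdot-u)=\int\nabla\hat g_\delta(z)\nabla f_*(z+u)'\,dz=P\hat\psi_\delta\psi_*'+o_P(1).
\end{equation}
Thus (\ref{eq:stein}) becomes $\|\hat\psi_\delta\|_0^2\le P\hat\psi_\delta'\psi_*+o_P(1)$. Moreover, $\|\hat f_\delta-f_*\|_1=o_P(1)$ by Lemma~\ref{lem:cons}. Both statements are uniform in $\delta$, and they imply
\begin{equation}\label{eq:score}
\sup_{|\delta|\le r_n}\|\hat\psi_\delta-\psi_*\|_0=o_P(1).
\end{equation}
To see this, consider any deterministic sequence $f_n\in\cF_n$ with $f_n\to f_*$ in $L^1$, such that $\psi_n=-\nabla\log(f_n+\rho)$ satisfies $\|\psi_n\|_0^2\le P\psi_n'\psi_*+o(1)$. The function
\[
\omega_n=\frac{f_n+\rho-f_*}{f_n+\rho+f_*}
\]
is bounded by one and tends to zero in $P$-probability. It belongs to $W^{1,1}_{\rm loc}$, with $\nabla\omega_n=\frac12(1-\omega_n^2)(\psi_*-\psi_n)$. For a smooth field $v$ with compact support, integration by parts gives
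\[
\tfrac12P\{(1-\omega_n^2)(\psi_*-\psi_n)'v\}=-P\{\omega_n(\operatorname{div}v-v'\psi_*)\}\to0 .
\]
Since $\|\psi_n\|_0$ is bounded, also $P\{\omega_n^2(\psi_*-\psi_n)'v\}\to0$. Hence $\psi_n\to\psi_*$ weakly in $L^2(P)$, and
\[
\|\psi_n-\psi_*\|_0^2\le\|\psi_*\|_0^2-P\psi_n'\psi_*+o(1)\to0 .
\]
This proves (\ref{eq:score}).

By (\ref{eq:dev2}), (\ref{eq:norms}), (\ref{eq:shift}) and (\ref{eq:score}), uniformly in $\delta_1,\delta_2$,
\[
-\En w(X)\nabla^2\hat g_{\delta_1}(Z_{\delta_2})=\E w(X)\,\FI+o_P(1),\qquad
\En\hat\psi_{\delta_1}\hat\psi_{\delta_1}'(Z_{\delta_1})=\FI+o_P(1).
\]
With Step~1 and $\bar X\to0$, this proves (P3). Define $T(\delta)=\sum_iX_i\hat\psi_\delta(Z_{i\delta})$. Since $L(\delta_2)\ge\ell(\delta_2,\hat f_{\delta_1})$, Step~1 and Taylor's formula give, uniformly in $\delta_1,\delta_2$,
\begin{equation}\label{eq:support}
\begin{split}
L(\delta_2)\ge{}&L(\delta_1)+(\delta_2-\delta_1)'T(\delta_1)\\
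&-\frac n2(\delta_2-\delta_1)'\{\br{\FI}+o_P(1)\}(\delta_2-\delta_1)-\frac Cn .
\end{split}
\end{equation}
In particular, w.h.p., whenever $\delta=\sum_jt_j\delta_j$ is a convex combination of the vertices of a cube of diameter $t$,
\begin{equation}\label{eq:semi}
L(\delta)\le\sum_jt_jL(\delta_j)+Cnt^2+C/n .
\end{equation}

\medskip\noindent\emph{Step 6: conditioning on the residuals.}
Fix $\tau\in(0,1)$ and a smooth field $s$ with compact support and $\|s-\psi_*\|_0\le\tau$. In this step the constants do not depend on $\tau$ or $s$. By (\ref{eq:dev2}), (\ref{eq:norms}) and (\ref{eq:score}), w.h.p.\ the events
\[
\mathcal E_\delta=\{\En|\hat\psi_\delta(Z_\delta)-s(Z_\delta)|^2\le4\tau^2\}
\]
hold for all $\delta$. Each $\mathcal E_\delta$ depends only on the residuals at $\delta$.

Fix a nonrandom $\delta=h/\sqrt n$. Write $U_i=X_i'\delta$, $Z_i=Z_{i\delta}$ and $\bar u(z)=\E(U_1\mid Z_1=z)$. Since $\E U_1=0$,
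\[
q_\delta(z)\bar u(z)=\E\big[U_1\{f_*(z+U_1)-q_\delta(z)\}\big].
\]
Factor the difference into the difference and the sum of square roots, and apply the Cauchy--Schwarz inequality. This gives
\[
|\bar u(z)|^2q_\delta(z)\le C|\delta|^2\,\E\big\{\sqrt{f_*(z+U_1)}-\sqrt{q_\delta(z)}\big\}^2,
\]
and hence $\E|\bar u(Z_1)|^2\le C|\delta|^4$. Also $|\bar u|\le C|\delta|$. Now decompose
\[
\delta'T(\delta)=\sum_iU_i's(Z_i)+\xi_1+\xi_2,
\]
where
\[
\xi_1=\sum_i\{U_i-\bar u(Z_i)\}'(\hat\psi_\delta-s)(Z_i),\qquad \xi_2=\sum_i\bar u(Z_i)'(\hat\psi_\delta-s)(Z_i).
\]
Given $Z_1,\ldots,Z_n$, the function $\hat\psi_\delta$ is fixed and the vectors $U_i-\bar u(Z_i)$ are independent and centred. On $\mathcal E_\delta$, $|\xi_2|\le2\tau n\{\En|\bar u(Z_\delta)|^2\}^{1/2}$. Therefore
\begin{equation}\label{eq:xi}
\E(\xi_1^21_{\mathcal E_\delta})\le C\tau^2|h|^2,\qquad\E(\xi_2^21_{\mathcal E_\delta})\le C\tau^2|h|^4 .
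\end{equation}
The average $\En|\bar u(Z_\delta)|^2$ has variance at most $C|\delta|^6/n$. Chebyshev's inequality, applied to this average and to $\xi_1$, gives
\begin{equation}\label{eq:xitail}
\Pr(\mathcal E_\delta,\ |\xi_1|+|\xi_2|>C\tau|h|^2)\le C/|h|^2 .
\end{equation}

The Jacobian matrix of $s$ has expectation $Ps\psi_*'=\FI+O(\tau)$. By Taylor's formula, uniformly in $\delta$,
\[
\sum_iU_i's(Z_i)=h'(W_n+V_n)-h'\{\br{\FI}+O(\tau)+o_P(1)\}h,
\]
where $V_n=n^{-1/2}\sum_iX_i(s-\psi_*)(\epsilon_i)$ satisfies $\E|V_n|^2\le C\tau^2$. Taking $\delta_1=\delta$ and $\delta_2=0$ in (\ref{eq:support}) yields
\begin{equation}\label{eq:key}
\begin{split}
L(\delta)-L(0)\le{}&h'W_n-\tfrac12h'\br{\FI}h\\
&+h'V_n+\{C\tau+o_P(1)\}|h|^2+\xi_1+\xi_2+C/n ,
\end{split}
\end{equation}
with the $o_P(1)$ term uniform in $\delta$.

\medskip\noindent\emph{Step 7: conclusion.}
For fixed $h$, (\ref{eq:xi}) and (\ref{eq:key}) with $\tau$ arbitrarily small give the upper bound in (P2). Inequality (\ref{eq:semi}) on a fine finite grid makes it uniform on bounded sets, as in the convexity lemma of \citet{pollard1991}. Given the errors, $T(0)/\sqrt n-W_n$ is centred, and its second moment is at most $C\En|\hat\psi_0(\epsilon)-\psi_*(\epsilon)|^2$. This is at most $C\tau^2$ w.h.p., for every $\tau$. So $T(0)/\sqrt n=W_n+o_P(1)$, and (\ref{eq:support}) with $\delta_1=0$ gives the uniform lower bound. This proves (P2).

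For (P1), let $\mu$ be the smallest eigenvalue of $\br{\FI}$, and fix $\tau$ small compared with $\mu$. For each integer $k$ with $R/2\le2^k\le C_1\nu\sqrt n$, cover the shell $2^k\le|h|\le2^{k+1}$ by cubes of diameter $c_02^k$ that meet it, where $c_0\le1/2$ is a small constant. The number of vertices is bounded independently of $k$ and $n$. Every vertex satisfies $2^{k-1}\le|h|\le r_n\sqrt n$.

Sum (\ref{eq:xitail}) over all vertices of all shells, and apply Chebyshev's inequality to $W_n$ and $V_n$. Outside an event of probability at most $C/R^2+o(1)$, (\ref{eq:key}) then gives $L(h/\sqrt n)-L(0)\le-\mu|h|^2/4$ at every vertex. For $c_0$ small enough, (\ref{eq:semi}) gives $L(h/\sqrt n)-L(0)\le-c4^k$ throughout the $k$th shell. With (\ref{eq:prelim}), this proves (P1). \qed

\section{Proof of Theorem~\ref{th:sharp}}\label{app:sharp}

Choose $r>2$ so close to $2$ that $a(D+2+2D/r)>1$, and let $f_*$ be the Student $t$ density with $r$ degrees of freedom. Its tails are of order $|z|^{-D-r}$. Put
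\[
d_n=\sigma\log n,\qquad R_n=\max\{1,(nd_n^D\log n)^{1/(D+r)}\}.
\]
The choice of $r$ gives $R_n^{-r}/\sigma^2\to\infty$, and $n\sigma^2\to\infty$ because $a<1/2$. W.h.p., at least $cnR_n^{-r}$ errors have norm above $R_n$. Each of them has another error within distance $2d_n$ with probability $O(1/\log n)$. Since $\hat\beta-\beta=o_P(\sigma)$, it follows that w.h.p.\ the number $N$ of residuals with no other residual within distance $d_n$ is at least $cnR_n^{-r}$, for a smaller $c$. Call these residuals isolated. Thus $N/(n\sigma^2)\to\infty$ in probability.

Write $\hat f=G*\phi_\sigma$ and $T(y)=n^{-1}\sum_j\phi_\sigma(e_j-y)/\hat f(e_j)$. Optimality against the addition of one component gives $T\le1$, while $\int T\,dG=1$. As $T$ vanishes at infinity, $G$ has bounded support, which forces $\Sigma_k=\sigma^2I$ for all $k$. Also $T(e_j)\le1$ gives $\hat f(e_j)\ge c_\sigma/n$. By the proof of Theorem~\ref{th:identity}, $\mu_k$ and $S_k$ are the mean and the covariance matrix of the residuals under the probability weights
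\[
\frac{\phi_\sigma(e_j-\mu_k)}{n\hat f(e_j)}\le\exp\left\{-\frac{|e_j-\mu_k|^2}{2\sigma^2}\right\}.
\]
Let $e_i$ be isolated, and consider the components with $|\mu_k-e_i|\le d_n/3$. For $j\ne i$, $|e_j-\mu_k|\ge\frac23|e_j-e_i|\ge\frac23\sigma\log n$. Bounding $\tr S_k$ by the weighted mean of $|e_j-e_i|^2$ gives $\tr S_k=o(\sigma^2)$, uniformly. The other components contribute $o(c_\sigma/n)$ to $\hat f(e_i)$, so these components have total weight at least $1/(2n)$. Distinct isolated residuals give disjoint sets of components. By (\ref{eq:identity}),
\[
\hat H-\hat J\succeq\{1-o(1)\}\,\frac N{2n\sigma^2}\,I ,
\]
which proves the theorem. \qed

\end{document}
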